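\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{The length of the Arone--Ching resolution, and reconstruction for compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mack}{\mathbf{Mack}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\rk}{rank}
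\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rec}[thm]{Recollection}

\begin{document}
\maketitle

\begin{abstract}
Glasman proved that Mackey functors on an epiorbital category, which include genuine $G$-spectra for finite $G$ and $n$-excisive functors, are comonadic over their geometric fixed points. We find the exact stage at which the resulting cobar construction terminates, both for spectra and in every finite range of chromatic heights. For a finite group the integral answer is the largest exponent in the prime factorization of $|G|$. We then determine all compact Hausdorff groups for which the comonadicity theorem holds. Integrally they are the profinite groups for which these exponents are bounded, so the theorem fails for the circle. At finite height they are the finite-dimensional groups, and for a compact Lie group of positive dimension and heights $a$ through $b$ the resolution has length exactly $\rk G+b-a$.
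\end{abstract}

\section{Introduction}

A genuine $C_p$-spectrum $E$ is determined by its underlying Borel spectrum, its geometric fixed points, and one gluing map. Its genuine fixed points are recovered as the pullback
\[E^{C_p}\simeq E^{hC_p}\times_{E^{tC_p}}\Phi^{C_p}E.\]
For $C_{p^2}$ there are three gluing maps and a homotopy relating them, and larger groups call for higher homotopies. Glasman \cite{Gla15} encoded all of this in a comonad. For an epiorbital category $\M$ and a presentable stable $\infty$-category $\mb C$, he considered the functor
\[D:\Mack(\M,\mb C)\to\prod_{[X]}\Fun(B\Aut(X),\mb C)\]
recording the geometric fixed points with their actions, and he proved that $D$ and its right adjoint $R$ form a comonadic adjunction \cite[Theorem 2.38]{Gla15}. In particular, every Mackey functor is the totalization of its cobar construction $(RD)^{\bullet+1}E$. This unifies reconstruction theorems of Abram and Kriz \cite{AK15} for equivariant spectra and of Arone and Ching \cite{AC15} for polynomial functors.

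The proof is an induction along the finite poset of isomorphism classes of $\M$. It does not say how many stages of the cobar construction are really needed, or what happens when the group is infinite. These questions are closely related, and we answer both. The \emph{length} of the adjunction (Definition \ref{dfn:ghost}) measures the shortest resolutions by objects in the image of $R$. Write $\Sp_{[a,b]}$ for the category of $p$-local spectra of chromatic heights $a$ through $b$.
\begin{enumerate}
\item Let $\ell(\M)$ be the greatest length of a strict chain of quotients $X\to X/N_1\to\cdots\to X/N_k$ in $\M$, where the $N_i$ are normal subgroups of a group of automorphisms of prime power order. For every $\mb C$ the cobar construction terminates at stage $\ell(\M)$, and for $\mb C=\Sp$ the length is exactly $\ell(\M)$ (Theorem \ref{thm:epi}). For a finite group $G$ this number is $\max_pv_p|G|$.
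\item For $\mb C=\Sp_{[a,b]}$, the length is the smaller of $b-a$ and the corresponding number for \emph{abelian} $p$-groups (Theorem \ref{thm:epichrom}). For a compact Lie group of positive dimension it is $\rk G+b-a$ (Theorem \ref{thm:lie}). The case $a=b$ of the first formula is Glasman's $K(n)$-local splitting theorem.
\item Let $G$ be any compact Hausdorff group. Geometric fixed points are comonadic on $\Sp^G$ if and only if $G$ is profinite and $\sup_pv_p|G|<\infty$. They are comonadic on $\Sp^G_{[a,b]}$ if and only if $G$ is finite-dimensional (Theorem \ref{thm:compact}).
\end{enumerate}
For coefficient categories other than these we give only the upper bound in (1). The negative half of (3) concerns the adjunction $(D,R)$; it says nothing against reconstruction from other data.

The closest earlier work is that of Ayala, Mazel-Gee and Rozenblyum \cite{AMR19}, who extend Glasman's reconstruction to posets in which each element has finitely many elements below it; see also Shah \cite{Sha21}. They stratify $\Sp^G$ for every compact Lie group and, for finite groups, describe the gluing functors by proper Tate constructions. Their finiteness condition fails for the subgroup poset of every infinite compact group. Our upper bounds combine this description of the gluing functors with the Tate vanishing theorems of Greenlees, Hovey and Sadofsky \cite{GS96,HS96} and Mathew, Naumann and Noel \cite{MNN19}. For profinite groups we use the continuous model of Balchin, Barnes and Barthel \cite{BBB24}.

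The lower bounds are perhaps less expected. For bounded below $C_{p^n}$-spectra, the Tate orbit lemma of Nikolaus and Scholze reduces the gluing data to a single zigzag \cite[\S II.4]{NS18}, so one might hope for a bound independent of $n$. There is none. We construct long nonzero composites of maps between spectra concentrated at different subgroups. Integrally, these spectra are Brown--Comenetz duals of spheres, and they are concentrated at a single subgroup because of the Segal conjecture \cite{Car84}. At finite height they represent injective modules over the Morava $E$-theory of a classifying space, a device used in modular representation theory by Benson and Krause \cite{BK02}. The pattern of heights that appears is the one familiar from the Balmer spectrum of an abelian group \cite{BHN19,BGH20}.

Section \ref{sec:ghost} defines the length and relates it to comonadicity. Section \ref{sec:glue} studies gluing functors for groups, and Section \ref{sec:epi} transports the results to epiorbital categories. Section \ref{sec:chrom} treats finite heights, and Section \ref{sec:compact} treats compact groups. The proof of one formal lemma is deferred to Appendix \ref{app}.

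\section{Ghosts and the cobar construction}\label{sec:ghost}

Let $D:\mb T\to\mb S$ be a colimit-preserving functor of presentable stable $\infty$-categories, with right adjoint $R$. We call the objects $R(B)$ \emph{cofree}, and put
\[I=\fib(\id\to RD),\qquad\Theta=\fib(DR\to\id),\qquad\Cobar(E)=(RD)^{\bullet+1}E.\]
The partial totalization $\Tot_n\Cobar(E)$ is the limit of the punctured cube formed from $n+1$ copies of the unit. So, as in \cite[Proposition 2.14]{MNN17}, there is a tower of fiber sequences
\[I^{n+1}E\to E\to\Tot_n\Cobar(E).\]

\begin{dfn}\label{dfn:ghost}
A \emph{ghost} is a morphism $f$ of $\mb T$ with $Df\simeq0$. The \emph{length} of $D$ is the supremum of the integers $n$ for which some composite of $n$ ghosts is nonzero.
\end{dfn}

The following observations are standard \cite{Chr98}. The map $IE\to E$ is a ghost, and every ghost with target $E$ lifts to $IE$. By naturality, every composite of $n$ ghosts with target $E$ lifts to $I^nE$. A ghost with cofree target is zero, and so a composite of $n$ ghosts vanishes if its target is a retract of an object with a filtration by $n$ cofree layers. Thus if the length is $n$, some object has no resolution by fewer than $n+1$ cofree objects, whether by the cobar construction or otherwise.

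\begin{lem}\label{lem:theta}
If $D$ is conservative and $\Theta^{n+1}=0$, then $E\simeq\Tot_m\Cobar(E)$ for all $E$ and all $m\geq n$. In particular, the length is at most $n$.
\end{lem}
\begin{proof}
The composite $D\to DRD\to D$ is the identity, so $DI\simeq\Sigma^{-1}\Theta D$. Therefore $DI^{n+1}=0$, and $I^{n+1}=0$.
\end{proof}

By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, $D$ is comonadic if and only if it is conservative and preserves totalizations of $D$-split cosimplicial objects. We need one way to refute this condition and one way to verify it.

\begin{lem}\label{lem:fail}
Let $F\in\mb T$ be compact. Suppose that for every $n$, some composite of $n$ ghosts is nonzero on $[F,-]$. Then $D$ is not comonadic.
\end{lem}
\begin{proof}
Let $E$ be the sum of the targets of these composites. Then the map $[F,I^nE]\to[F,E]$ is nonzero for every $n$. The cosimplicial object $\bigoplus_{\mathbb N}\Cobar(E)$ is $D$-split. If $D$ were comonadic, its totalization would be $\bigoplus_{\mathbb N}E$, so we would have $\lim_n\bigoplus_{\mathbb N}I^nE=0$. By the Milnor sequence, both $\lim$ and $\lim^1$ of the tower $\bigoplus_{\mathbb N}[F,I^nE]$ would vanish. A tower of abelian groups is Mittag-Leffler if $\lim^1$ vanishes on the sum of countably many copies of it \cite{Emm96}. So the tower $[F,I^nE]$ would be Mittag-Leffler with limit zero, hence pro-zero. This is a contradiction.
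\end{proof}

A morphism is \emph{phantom} if it is zero on $[C,-]$ for every compact $C$.

\begin{lem}\label{lem:phantom}
Suppose that $\mb T$ is compactly generated, and that
\begin{enumerate}[(i)]
\item for some $n$, every composite of $n$ ghosts is phantom;
\item there is a jointly conservative family of homological functors $h$ from $\mb S$ to abelian groups such that each $hD$ preserves sums.
\end{enumerate}
Then $D$ is comonadic.
\end{lem}

This is a variant of the phantom descent criteria in \cite[\S5]{MM26}, where a first version is attributed to Burklund. Those criteria assume that $R$ preserves colimits, which is not true of our adjunctions, so we give a proof in Appendix \ref{app}.

\section{Gluing along chains of subgroups}\label{sec:glue}

In this section $G$ is a compact Lie group, and all subgroups are closed. The rank of $G$ is the dimension of a maximal torus.

\begin{rec}
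The functors $\Phi^K:\Sp^G\to\Fun(BW_GK,\Sp)$ are jointly conservative and have fully faithful right adjoints $R_K$; see \cite[Theorem E]{AMR19}. Here $D=(\Phi^K)_{(K)}$ and $R=\prod_{(K)}R_K$, indexed by conjugacy classes. For $K$ normal, there is also the genuine geometric fixed point functor $\phi^K:\Sp^G\to\Sp^{G/K}$. Its right adjoint $\Xi_K$ satisfies $\Phi^H\Xi_K\simeq\Phi^{H/K}$ if $H\supseteq K$, and $\Phi^H\Xi_K=0$ otherwise.

We say that $E$ is \emph{concentrated at $K$} if $\Phi^HE=0$ for all $H$ not conjugate to $K$. Any map between objects concentrated at nonconjugate subgroups is a ghost.
\end{rec}

Let $S$ be a set of subgroups closed under conjugation. Call $E$ \emph{$S$-acyclic} if $\Phi^KE=0$ for all $K\in S$, and let $\Lo_S$ be the corresponding Bousfield localization. It is lax symmetric monoidal, since the acyclic objects form an ideal. When $S$ is the class of $K$, it is $\Lo_K=R_K\Phi^K$.

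For $H\leq G$, let $S|H$ be the set of members of $S$ contained in $H$. By the double coset formula and the Wirthm\"uller isomorphism \cite{LMS}, induction and coinduction take $(S|H)$-acyclic objects to $S$-acyclic objects. Restriction also preserves acyclic objects. By adjunction, restriction and coinduction preserve local objects, and hence
\begin{equation}\label{eq:res}
\res^G_H\Lo_S\simeq\Lo_{S|H}\res^G_H,\qquad\Lo_S\Coind_H^G\simeq\Coind_H^G\Lo_{S|H}.
\end{equation}
In particular, $\res^G_HR_K=0$ unless $K$ is subconjugate to $H$. Also, coinduction takes an object concentrated at $K$ to an object concentrated at $K$.

For a spectrum $B$ with an action of a finite group $W$, the proper Tate construction is $B^{\tau W}=\Phi^WR_1B$. For finite $G$, the formula in the next lemma is that of \cite{AMR19}.

\begin{lem}\label{lem:glue}
Let $H\leq G$.
\begin{enumerate}[(a)]
\item The subgroups of $H$ of full rank fall into finitely many conjugacy classes.
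\item If $K$ is not normal in $G$, every $\Lo_K$-local object is coinduced from a proper subgroup.
\item If $\rk K=\rk H$ and $E$ is $\Lo_K$-local, then $\Phi^HE$ is the finite sum of the spectra $(\Phi^{K'}E)^{\tau(H/K')}$, over those $G$-conjugates $K'$ of $K$ which are normal subgroups of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
A subgroup of full rank is conjugate to a subgroup $K$ containing a fixed maximal torus $T$ of $H$. Its identity component $K^0$ is determined by a set of roots, $K=K^0N_K(T)$, and $N_H(T)/T$ is finite. This proves (a). Part (b) holds because $\Phi^K$ factors through restriction to the normalizer of $K$.

For (c), let $K_1,\dots,K_s$ represent the $H$-conjugacy classes of $G$-conjugates of $K$ inside $H$. None is subconjugate in $H$ to another, so \eqref{eq:res} gives $\res^G_HE\simeq\bigoplus_iR_{K_i}\Phi^{K_i}E$. By (b), $\Phi^H$ kills the terms with $K_i$ not normal. If $K_i$ is normal, then $H/K_i$ has rank zero and so is finite, and $R_{K_i}=\Xi_{K_i}R_1$.
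\end{proof}

Fix a prime $p$. Let $L_m$ be localization at Morava $E$-theory of height $m$, and put $L_m=0$ for $m<0$. It is smashing \cite{Rav92}. A $G$-spectrum or Mackey functor $E$ is \emph{$L_m$-local} if $E\simeq L_m\Sph\ot E$, or equivalently if all its values are $L_m$-local. This condition is preserved by limits, colimits, $\Phi^K$ and $R_K$.

\begin{lem}\label{lem:tate}
Let $W$ be a nontrivial finite group.
\begin{enumerate}[(a)]
\item $\Sph^{\tau W}=0$ unless $W$ has prime power order, and $(\Sph_{(p)})^{\tau W}=0$ unless $W$ is a $p$-group.
\item $(L_m\Sph)^{\tau W}$ is $L_{m-1}$-local, and it is zero unless $W$ is an abelian $p$-group.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $\pi_0\Sph^{hW}$ is a unit if its image in $\pi_0\Sph$ is a unit. So some integral combination of the transfers of $1$ from the Sylow subgroups is a unit, and $p$-locally the transfer from a Sylow $p$-subgroup is a unit. Transfers from proper subgroups vanish in $\Sph^{\tau W}$. This proves (a).

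The ring $(L_m\Sph)^{\tau W}$ is an algebra over $(L_m\Sph)^{tW}$. The latter is $L_m$-local and $K(m)$-acyclic \cite{HS96}, hence $L_{m-1}$-local. If $W$ is not abelian, then $(-)^{\tau W}$ kills every module with trivial action over a complex oriented ring spectrum \cite{MNN19}. (Apply the splitting principle to the flag manifold of a faithful representation, which has no fixed point.) Finally, $L_m\Sph$ lies in the thick subcategory generated by modules over Morava $E$-theory, by the Hopkins--Ravenel theorem \cite[Chapter 8]{Rav92}.
\end{proof}

\begin{cor}\label{cor:drop}
Let $K$ and $H$ be nonconjugate subgroups of the same rank, and let $E$ be $\Lo_K$-local. If $E$ is $L_m$-local, then $\Phi^HE$ is $L_{m-1}$-local. If $E$ is $p$-local, $G$ is finite and $v_p|K|=v_p|H|$, then $\Phi^HE=0$.
\end{cor}
\begin{proof}
Each summand in Lemma \ref{lem:glue}(c) is a module over the relevant ring of Lemma \ref{lem:tate}.
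\end{proof}

\begin{prop}\label{prop:chain}
Let $W$ be a finite group, and let $S_0=\{1\},S_1,\dots,S_k$ be sets of subgroups closed under conjugation, with $k\geq1$ and $S_{i-1}\cap S_i=\emptyset$. Let $\A$ be $\Sph$ or $L_b\Sph$, and put
\[\Lambda=\Lo_{S_k}\cdots\Lo_{S_1}\Lo_{S_0}\A.\]
If $\Lambda\neq0$, there is a subgroup $P\leq W$ with $\A^{\tau P}\neq0$ and a series $1=N_0<\dots<N_k=P$ of normal subgroups of $P$ with $N_i\in S_i$. If $\A=L_b\Sph$, then $\Lambda$ is $L_{b-k}$-local.
\end{prop}
\begin{proof}
Let $K$ be a maximal member of a set $S$, and let $S'$ be the complement of its conjugacy class. Then $\Lo_K$ takes values in $S'$-acyclic objects, so there is a fracture square
\[\Lo_S\simeq\Lo_{S'}\times_{\Lo_K\Lo_{S'}}\Lo_K.\]
By induction, $\Lo_S$ is a finite limit of nonempty composites of functors $\Lo_K$ with $K\in S$. Hence $\Lambda$ is a finite limit of objects $\Lo_{K_m}\cdots\Lo_{K_1}\Lo_1\A$, where $(K_1,\dots,K_m)$ is a concatenation of nonempty words in $S_1,\dots,S_k$. The conjugacy class changes at least $k$ times along $(1,K_1,\dots,K_m)$, so Corollary \ref{cor:drop} gives the last assertion.

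If $\Lambda\neq0$, then $\Phi^P\Lo_{S_{k-1}}\cdots\Lo_{S_0}\A\neq0$ for some $P\in S_k$. Restrict to $P$ using \eqref{eq:res}, and perform the same expansion there. We obtain a nonzero ring
\[\Phi^P\Lo_{K_m}\cdots\Lo_{K_1}\Lo_1\A,\]
where the $K_j$ are now subgroups of $P$ forming nonempty words in $S_1,\dots,S_{k-1}$, and the localizations are taken in $\Sp^P$. This ring is an algebra over $\A^{\tau P}$, which is therefore nonzero. If some $K_j$ were not normal in $P$, then $\Lo_{K_j}$ would produce an object coinduced from a proper subgroup. By \eqref{eq:res} the later localizations would preserve this property, and $\Phi^P$ would give zero. So every $K_j$ is normal. Moreover $K_{j-1}\leq K_j$, since otherwise $\Lo_{K_j}\Lo_{K_{j-1}}=0$. Take $N_i$ to be any letter of the $i$th word.
\end{proof}

The next proposition shows that every such series does contribute to the length. The first half of its proof is the Pontryagin dual of the Segal conjecture; compare the formulation by pro-groups in \cite{AHJM}.

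\begin{prop}\label{prop:segal}
Let $P$ be a finite $p$-group and $1=N_0<\dots<N_k=P$ a series of normal subgroups. There are $P$-spectra $J_i$ concentrated at $N_i$, and maps
\[J_k\to J_{k-1}\to\dots\to J_0\]
whose composite is nonzero on $\pi_0^P$.
\end{prop}
\begin{proof}
Let $J(P)\in\Sp^P$ represent the functor $E\mapsto\Hom(\pi_0^PE,\Z/p^\infty)$. We claim that $J(P)$ is concentrated at the trivial subgroup. Write $\widetilde EP$ as a sequential colimit of finite $P$-complexes $Z_n$. For $H\leq P$ we have
\[\pi_j^H(\widetilde EP\ot J(P))=\colim_n\Hom(\pi^j_H(Z_n),\Z/p^\infty).\]
The stable cohomotopy groups $\pi^j_H(Z_n)$ are finitely generated, so the right side is the Pontryagin dual of the compact group $\lim_n\pi^j_H(Z_n)^\wedge_p$. By the Milnor sequence, that group is a quotient of $[\widetilde EP,\Sigma^j\Sph^\wedge_p]^H$. Carlsson's theorem \cite{Car84} says that the $p$-complete sphere is Borel complete for a $p$-group, so this last group is zero. Hence $\widetilde EP\ot J(P)=0$, as claimed.

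Now put $J_i=\Xi_{N_i}J(P/N_i)$. It is concentrated at $N_i$, and it represents
\[E\mapsto\Hom(\pi_0^{P/N_i}\phi^{N_i}E,\Z/p^\infty).\]
The natural maps $\pi_0^{P/N_{i-1}}\phi^{N_{i-1}}E\to\pi_0^{P/N_i}\phi^{N_i}E$ induce maps $J_i\to J_{i-1}$. On $\pi_0^P$, their composite is dual to the homomorphism from the Burnside ring of $P$ to $\Z$ that counts fixed points. That homomorphism is surjective, so its dual is nonzero.
\end{proof}

\section{Mackey functors on epiorbital categories}\label{sec:epi}

\begin{rec}
Following \cite[\S2]{Gla15}, an \emph{epiorbital category} $\M$ is an essentially finite category which has pushouts and coequalizers and in which every map is an epimorphism. Every endomorphism in $\M$ is invertible. We assume that $\M$ is connected, which is harmless. Then $\M$ has a final object, and its finite coproduct completion $\M^\amalg$ has finite limits. For $\mb C$ presentable and stable, $\Mack(\M,\mb C)$ is the category of additive functors from spans in $\M^\amalg$ to $\mb C$.

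The category $\Mack(\M)=\Mack(\M,\Sp)$ is symmetric monoidal under Day convolution \cite{BGS20}. It is generated by the compact self-dual representable objects $[Y]$, and it acts on $\Mack(\M,\mb C)$ with $([Y]\ot E)(Z)=E(Y\times Z)$. For the orbit category of a finite group $W$, it is the symmetric monoidal category $\Sp^W$ \cite[Appendix A]{CMNN}.

Let $U_Y$ be the collection of objects that receive no map from $Y$, and let $\Sph\to e_Y$ be the finite localization killing $[Z]$ for $Z\in U_Y$. Then $e_Y\ot-$ is the localization onto Mackey functors vanishing on $U_Y$. By \cite[Theorem 2.32]{Gla15}, the $Y$-component of Glasman's functor $D$ is
\[D^YE=(e_Y\ot E)(Y),\]
with its $\Aut(Y)$-action. Its right adjoint $R^Y$ is fully faithful. We write $\Lo_Y=R^YD^Y$.
\end{rec}

Put $k_Y=e_Y\ot[Y]$. Each component of $Y\times Z$ is isomorphic to $Y$ or lies in $U_Y$. So $(k_Y\ot E)(Z)$ is a sum of copies of $D^YE$, with exactly one copy when $Z$ is final. It follows that $\Lo_Y$ is Bousfield localization at $k_Y$.

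For a subgroup $N\leq\Aut(X)$, the quotient $X/N$ exists in $\M$, being a finite connected colimit.

\begin{dfn}
A \emph{$p$-chain of length $k$} in $\M$ consists of an object $X$, a $p$-subgroup $P\leq\Aut(X)$, and normal subgroups $1=N_0<\dots<N_k=P$ of $P$, such that none of the maps $X/N_{i-1}\to X/N_i$ is an isomorphism. Let $\ell_p(\M)$ be the greatest length of a $p$-chain, and $\ell_p^{\mathrm{ab}}(\M)$ the greatest length of one with $P$ abelian. Put $\ell(\M)=\max_p\ell_p(\M)$.
\end{dfn}

\begin{exa}
For the orbit category of a finite group $G$, we have $\ell_p=v_p|G|$. The number $p^{\ell_p^{\mathrm{ab}}}$ is the largest order of an abelian $p$-group that is a subquotient of $G$.
\end{exa}

\begin{exa}
For nonempty sets of cardinality at most $n$ and surjections, $\ell_p=\ell_p^{\mathrm{ab}}=\lfloor n/p\rfloor$. Indeed, within a $P$-orbit $O$, the orbits of a normal subgroup all have the same size, which is a power of $p$. So the partition of $O$ can change at most $\log_p|O|\leq|O|/p$ times along the chain. Disjoint $p$-cycles attain the bound.
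\end{exa}

Fix $X\in\M$ and $W\leq\Aut(X)$. The functor $f=\Hom(X,-)$ from $\M^\amalg$ to finite $W$-sets preserves finite limits and coproducts. It induces a symmetric monoidal functor $f^*:\Mack(\M)\to\Sp^W$ with $f^*[Y]=\Hom(X,Y)_+$, whose right adjoint is given by $(f_*J)(Y)=J(\Hom(X,Y))$. Since the generators are compact and dualizable, the projection formula $E\ot f_*J\simeq f_*(f^*E\ot J)$ holds \cite{BDS16}. For $Y\in\M$, put
\[S_Y=\{H\leq W:X/H\cong Y\}.\]
Note that $S_X=\{1\}$.

\begin{lem}\label{lem:transport}
\begin{enumerate}[(a)]
\item If $J$ is $S_Y$-acyclic, then $D^Yf_*J=0$. Moreover, $\Lo_Yf_*\simeq f_*\Lo_{S_Y}$.
\item If $W=\Aut(X)$, then $\Lo_X\simeq f_*\Lo_1f^*$.
\end{enumerate}
\end{lem}
\begin{proof}
The symmetric monoidal functor $\Phi^Hf^*$ sends $[Z]$ to $\Hom(X/H,Z)_+$. If there is a map $Y\to X/H$, then $\Phi^Hf^*$ kills $[Z]$ for all $Z\in U_Y$, so $\Phi^Hf^*e_Y\simeq\Sph$. If not, then $e_Y\ot[X/H]=0$, while $\Phi^Hf^*[X/H]$ is a nonzero sum of spheres, so $\Phi^Hf^*e_Y=0$. Therefore $\Phi^Hf^*k_Y$ is a nonzero sum of spheres if $H\in S_Y$, and is zero otherwise. Thus $\Lo_{S_Y}$ is Bousfield localization at $f^*k_Y$. The functor $f_*$ preserves acyclic objects by the projection formula, and it preserves local objects because $f^*$ preserves acyclic objects. This proves (a).

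For (b), $f^*$ kills $[Z]$ for $Z\in U_X$, so it induces a natural $W$-equivariant map
\[D^XE=(e_X\ot E)(X)\to(f^*E)(W)=\Phi^1f^*E.\]
Both sides preserve colimits. An object of $\M^\amalg$ over $X$ with no component in $U_X$ is a sum of copies of $X$, just as a $W$-set over $W$ is a sum of copies of $W$. So for $E=[Z]$, the map identifies both sides with the group completion of the groupoid of finite sets over $\Hom(X,Z)$. Hence $D^X\simeq\Phi^1f^*$, and $R^X\simeq f_*R_1$.
\end{proof}

\begin{lem}\label{lem:iterate}
Let $\A$ be $\Sph$ or $L_b\Sph$, and suppose that $c\to\A\ot c$ is an equivalence for all $c\in\mb C$. Let $k\geq1$, and consider the adjunction $(D,R)$ on $\Mack(\M,\mb C)$. Then $\Theta^k=0$ unless, for some prime $q$, there is a $q$-chain of length $k$ whose group $P$ satisfies $\A^{\tau P}\neq0$. If $\A=L_b\Sph$, then $\Theta^k$ takes $L_{b-k}$-local values.
\end{lem}
\begin{proof}
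Since each $R^X$ is fully faithful, $(\Theta B)_Y=\bigoplus_{X\not\cong Y}D^YR^XB_X$. So each component of $\Theta^kB$ is a finite sum of objects $D^{X_k}E'$, where
\[E'=\Lo_{X_k}\cdots\Lo_{X_0}E,\qquad E=R^{X_0}B_{X_0},\qquad X_{i-1}\not\cong X_i.\]

Let $\Lo$ be one of these localizations, and let $V\in\Mack(\M)$ be a ring. If the unit map $E\to V\ot E$ has a retraction, then so does $\Lo E\to\Lo V\ot\Lo E$. Indeed, $V\ot E\to\Lo V\ot\Lo E$ is an $\Lo$-equivalence, so the composite $V\ot E\to E\to\Lo E$ extends over it. Starting from $V=\A$, we find that $E'$ is a retract of $\Lambda\ot E'$, where $\Lambda=\Lo_{X_k}\cdots\Lo_{X_0}\A$. By Lemma \ref{lem:transport} with $W=\Aut(X_0)$,
\[\Lambda\simeq f_*\Lo_{S_{X_k}}\cdots\Lo_{S_{X_1}}\Lo_1\A.\]
Now apply Proposition \ref{prop:chain}. If $\Lambda\neq0$, the group $P$ it provides has prime power order by Lemma \ref{lem:tate}, and $X_0/N_i\cong X_i$, so we have a chain of the required kind.
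\end{proof}

We can now prove the sharp form of Glasman's theorem.

\begin{thm}\label{thm:epi}
Let $\M$ be an epiorbital category and $\ell=\ell(\M)$. For every presentable stable $\mb C$, the adjunction $(D,R)$ on $\Mack(\M,\mb C)$ satisfies $\Theta^{\ell+1}=0$, and hence
\[E\simeq\Tot_\ell\Cobar(E)\]
for every $E$. For $\mb C=\Sp$, the length of $D$ is exactly $\ell$.
\end{thm}
\begin{proof}
The functor $D$ is conservative by \cite[Theorem 2.38]{Gla15}, so the first assertion follows from Lemmas \ref{lem:iterate} and \ref{lem:theta}.

For the second, choose a $p$-chain $(X,P,N_\bullet)$ of length $\ell$, and let $J_\ell\to\dots\to J_0$ be as in Proposition \ref{prop:segal}. Form $f_*$ with $W=P$. By Lemma \ref{lem:transport}(a), $D^Yf_*J_i=0$ unless $Y\cong X/N_i$. So each map $f_*J_i\to f_*J_{i-1}$ is a ghost. The value of $f_*J_i$ on the final object is $J_i^P$, so the composite of these ghosts is nonzero.
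\end{proof}

\begin{exa}
For $G$-spectra the length is $\max_pv_p|G|$. Thus it is $n$ for $C_{p^n}$, and it is $1$ for every nontrivial group of squarefree order, however tall its subgroup lattice. Under the equivalence of \cite{Gla16}, the length for reduced finitary $n$-excisive functors $\Sp\to\Sp$ is $\lfloor n/2\rfloor$.
\end{exa}

\section{The theory at finite height}\label{sec:chrom}

Fix a prime $p$ and integers $0\leq a\leq b$. Let $\Sp_{[a,b]}$ be the category of $L_b$-local spectra $B$ with $L_{a-1}B=0$. It is a localizing ideal of $\Sp$, and it is the torsion model of the $K(a)\vee\dots\vee K(b)$-local category; compare \cite[\S6]{HSt99}. Write $\Sp^G_{[a,b]}$ for the category of $G$-spectra with all fixed points in $\Sp_{[a,b]}$. On this category $D$ is the restriction of the integral functor. The functors $R$ and $\Theta$ are the integral ones followed by $\fib(\id\to L_{a-1})$.

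\begin{thm}\label{thm:epichrom}
Let $\M$ be epiorbital and let $n=\min(b-a,\ell_p^{\mathrm{ab}}(\M))$. On $\Mack(\M,\Sp_{[a,b]})$ we have $\Theta^{n+1}=0$, and the length of $D$ is exactly $n$.
\end{thm}

\begin{thm}\label{thm:lie}
Let $G$ be a compact Lie group of positive dimension and let $n=\rk G+b-a$. On $\Sp^G_{[a,b]}$ we have $\Theta^{n+1}=0$, so that $E\simeq\Tot_n\Cobar(E)$ for every $E$. The length of $D$ is exactly $n$.
\end{thm}

The ghosts will come from commutative algebra. Let $\E$ be Morava $E$-theory of height $b$, with $\E_0=W(\mathbb F_{p^b})[[u_1,\dots,u_{b-1}]]$. Put $u_0=p$ and $\mf a_m=(u_0,\dots,u_{m-1})$. For $b=0$, take $\E$ to be periodic rational cohomology. Fix a generalized Moore spectrum $F$ of type $a$ \cite[\S4]{HSt99}, with $F=\Sph$ if $a=0$. Then $\E_0F=\E_0/\mf b$ for an ideal $\mf b\subseteq\mf a_a$. The object $L_bF$ is compact in $\Sp_{[a,b]}$, and it corepresents $[F,-]$.

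Let $A$ be a finite abelian $p$-group or a torus. The ring $\mc O_A=\E^0(BA)$ is local, Noetherian and flat over $\E_0$, and each character $\chi$ of $A$ has an Euler class $e(\chi)\in\mc O_A$.

\begin{dfn}
A prime $\mf p\subset\mc O_A$ has \emph{type} $H\leq A$ if, for all characters $\chi$, we have $e(\chi)\in\mf p$ exactly when $\chi|_H=1$.
\end{dfn}

\begin{lem}\label{lem:inj}
Let $\mf p_k\subseteq\dots\subseteq\mf p_0$ be primes of $\mc O_A$ containing $\mf a_a$, with $\mf p_i$ of type $H_i$. There are objects $J_i\in\Sp^A_{[a,b]}$ concentrated at $H_i$, and maps $J_k\to\dots\to J_0$ whose composite is nonzero on $[F,-]^A$.
\end{lem}
\begin{proof}
Let $\B$ be the Borel complete commutative ring $A$-spectrum associated with $\E$, so that $\pi_0^A\B=\mc O_A$. Let $\mc I_i$ be the injective hull of $\mc O_A/\mf p_i$. Elements of $\mf p_i$ act locally nilpotently on $\mc I_i$, and all other elements act invertibly. Let $J_i$ be the $\B$-module representing
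\[E\mapsto\Hom_{\mc O_A}(\pi_0^AE,\mc I_i).\]
Up to a shift, $\pi_*^A(\B\ot A/K_+)$ is $\E^*(BK)$, which is finitely generated over $\mc O_A$ in each degree. So on every group $\pi_j^KJ_i$, the elements of $\mf p_i$ act locally nilpotently and the others act invertibly. In particular $J_i^K$ is an $\E$-module whose homotopy is $\mf a_a$-power torsion, so it lies in $\Sp_{[a,b]}$.

Under the Thom isomorphism, the map $J_i\to S^\chi\ot J_i$ induced by $S^0\to S^\chi$ is multiplication by $e(\chi)$. If $\chi|_{H_i}=1$, it follows that $S^{\infty\chi}\ot J_i=0$, so $\Phi^KJ_i=0$ whenever $\chi|_K\neq1$. If $\chi|_{H_i}\neq1$, the map is an equivalence. But it is null on $\Phi^K$ whenever $\chi|_K=1$, so $\Phi^KJ_i=0$ for such $K$. Characters separate subgroups, and therefore $J_i$ is concentrated at $H_i$.

Extend the quotient maps $\mc O_A/\mf p_i\to\mc O_A/\mf p_{i-1}$ to maps $\mc I_i\to\mc I_{i-1}$. These induce maps $J_i\to J_{i-1}$. We have $[F,J_i]^A=\Hom_{\mc O_A}(\mc O_A/\mf b\mc O_A,\mc I_i)$, and the homomorphism $1\mapsto1$ for $i=k$ is carried to the homomorphism $1\mapsto1$ for $i=0$.
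\end{proof}

\begin{lem}\label{lem:primes}
Let $1=N_0<\dots<N_k$ be finite $p$-subgroups of $A$, with each $N_i/N_{i-1}$ cyclic and $k\leq b$. There are primes $\mf p_k\subseteq\dots\subseteq\mf p_0$ of $\mc O_A$ such that $\mf p_i$ has type $N_i$ and contains $\mf a_{b-i}$.
\end{lem}
\begin{proof}
We construct $\mf p_i$ as a prime of $\mc O_{N_i}$, and then pull back to $\mc O_A$. Let $\mf p_0$ be the maximal ideal of $\E_0$. Suppose that $\mf p_{i-1}$ is given, and pull it back to $\mc O_{N_i}$. Put $m=b-i+1\geq1$, and let $\psi:N_i\to C_p$ be a surjection that kills $N_{i-1}$.

The induced map
\[\mc O_{C_p}=\E_0[[x]]/[p](x)\to\mc O_{N_i},\qquad x\mapsto e(\psi),\]
is flat. Indeed, $\psi$ is a projection onto a cyclic direct factor followed by a surjection of cyclic groups, and these induce free extensions by the K\"unneth formula and Weierstrass preparation. The contraction of $\mf p_{i-1}$ to $\mc O_{C_p}$ contains $(\mf a_m,x)$.

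In the regular local ring $(\E_0/\mf a_{m-1})[[x]]$, we have $[p](x)=x^{p^{m-1}}g(x)$, where $g(0)$ is a unit multiple of $u_{m-1}$. Choose a minimal prime $\mf q$ over $g$ inside the height two prime $(u_{m-1},x)$. It has height one. So $x\notin\mf q$, since otherwise $\mf q$ would also contain $u_{m-1}$. Regard $\mf q$ as a prime of $\mc O_{C_p}$. By going down for flat maps, there is a prime $\mf p_i\subseteq\mf p_{i-1}$ of $\mc O_{N_i}$ lying over $\mf q$. It contains $\mf a_{m-1}$ and does not contain $e(\psi)$.

Let $\chi$ be a nontrivial character of $N_i$. If $\chi$ is nontrivial on $N_{i-1}$, then $e(\chi)\notin\mf p_{i-1}$. If not, then $\psi$ is a power of $\chi$, because $N_i/N_{i-1}$ is a cyclic $p$-group, and so $e(\chi)$ divides $e(\psi)$. In both cases $e(\chi)\notin\mf p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epichrom}]
Apply Lemma \ref{lem:iterate} with $\A=L_b\Sph$. By Lemma \ref{lem:tate}(b), $\Theta^k=0$ if $k>\ell_p^{\mathrm{ab}}(\M)$. If $k>b-a$, then $\Theta^k$ takes values in $L_{a-1}$-local objects of $\Sp_{[a,b]}$, and these are zero.

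For the lower bound, take a $p$-chain $(X,P,N_\bullet)$ of length $n$ with $P$ abelian. Choose $g_i\in N_i$ acting nontrivially on $X/N_{i-1}$, and put $N_i'=\langle g_1,\dots,g_i\rangle\leq N_i$. Then $g_i$ also acts nontrivially on $X/N'_{i-1}$, so the $N'_i$ form a $p$-chain of length $n$ with cyclic quotients. Since $b-n\geq a$, Lemmas \ref{lem:primes} and \ref{lem:inj} apply to $A=N'_n$. As in the proof of Theorem \ref{thm:epi}, applying $f_*$ gives a nonzero composite of $n$ ghosts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Let $r=\rk G$. Say that a family $B=(B_K)$ has \emph{level $w$} if each $B_K$ is $L_{w+\rk K}$-local. We claim that $\Theta$ lowers the level by one. The functor $\fib(\id\to L_{a-1})$ preserves levels, so we may use the integral $\Theta$. Restriction to $H$ preserves products, and hence
\[(\Theta B)_H\simeq\Phi^H\Big(\prod_{(K)}R_KB_K\Big),\]
where $K$ runs over the $G$-conjugacy classes of proper subgroups of $H$. The factors with $\rk K<\rk H$ are all $L_{w-1+\rk H}$-local, and so is $\Phi^H$ of their product. There are only finitely many other factors, by Lemma \ref{lem:glue}(a), and $\Phi^H$ of each is $L_{w-1+\rk H}$-local by Corollary \ref{cor:drop}. This proves the claim. Every $B$ has level $b$, so $\Theta^{n+1}B$ has level $a-1-r$. Its components are then $L_{a-1}$-local, hence zero.

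For the lower bound, let $A=T^r$ be a maximal torus, so that $\mc O_A=\E_0[[x_1,\dots,x_r]]$. Let $T^j\leq A$ be the product of the first $j$ circles. Put $k=b-a$, and apply Lemma \ref{lem:primes} to the subgroups $C_{p^i}\leq T^1$ for $0\leq i\leq k$. The prime $\mf p_k$ contains $\mf a_a$ and $x_2,\dots,x_r$. So we may continue the chain by
\[\mf p_{k+j}=(\mf a_a,x_{j+1},\dots,x_r),\qquad1\leq j\leq r.\]
The formal group of $\E$ has finite height, so $[d](x)\neq0$ modulo $\mf a_a$ for every integer $d\neq0$. Hence $\mf p_{k+j}$ has type $T^j$. Apply Lemma \ref{lem:inj} and coinduce to $G$. We obtain objects concentrated at the pairwise nonconjugate subgroups
\[1<C_p<\dots<C_{p^k}<T^1<\dots<T^r,\]
and so a composite of $n$ ghosts that is nonzero on $[F,-]^G$.
\end{proof}

\begin{exa}
When $a=b$, Theorem \ref{thm:epichrom} says that $D$ is an equivalence, which is the $K(n)$-local case of \cite[Theorem 4.2]{Gla15}. At the other extreme, the integral length need not be the limit of the lengths at finite height. For the quaternion group $Q_8$ the integral length is $3$, but the length in $\Sp_{[a,b]}$ never exceeds $2$.
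\end{exa}

\section{Compact groups}\label{sec:compact}

Let $G$ be a compact Hausdorff group. The letter $N$ will range over the closed normal subgroups for which $G/N$ is a Lie group, so that $G=\lim_NG/N$. As in \cite{BBB24} for profinite groups, put
\[\Sp^G=\colim_N\Sp^{G/N},\]
the colimit of presentably symmetric monoidal categories along inflation. We usually omit inflation from the notation. This category is generated by the compact objects of the $\Sp^{G/N}$, and maps out of them are computed as filtered colimits over $N$.

Let $\mb C$ be $\Sp$ or $\Sp_{[a,b]}$, and let $\mb T=\Sp^G\ot\mb C$. This is $\Sp^G$ or the ideal $\Sp^G_{[a,b]}$, and it is compactly generated in both cases.

\begin{dfn}
For a closed subgroup $H\leq G$, let $\mc A_H\subseteq\Sp^G$ be the localizing subcategory generated by all $E\in\Sp^{G/N}$ with $\Phi^{HN/N}E=0$, as $N$ varies. It is an ideal. Let $\mb T_H=\mb T/(\mb T\cap\mc A_H)$, and let
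\[D:\mb T\to\prod_{(H)}\mb T_H\]
be the product of the quotient functors.
\end{dfn}

Since colimits commute with quotients, $\mb T_H\simeq\colim_N\Fun(BW_{G/N}(HN/N),\mb C)$. So $D$ records the geometric fixed points with their continuous Weyl group actions. For a Lie group it is the functor considered above. For a profinite group, write $v_p|G|=\sup_Nv_p|G/N|$.

\begin{thm}\label{thm:compact}
Let $G$ be a compact Hausdorff group.
\begin{enumerate}[(1)]
\item On $\Sp^G$, the functor $D$ is comonadic if and only if $G$ is profinite and $\sup_pv_p|G|<\infty$.
\item On $\Sp^G_{[a,b]}$, the functor $D$ is comonadic if and only if $G$ is finite-dimensional, that is, $\sup_N\dim G/N<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that the condition fails, and let $n$ be arbitrary. In case (1), some $G/N$ contains a finite subgroup of order $p^n$ for some prime $p$. Apply Proposition \ref{prop:segal} to a chief series of this subgroup and coinduce to $G/N$. In case (2), the groups $G/N$ have unbounded rank, and we use the proof of Theorem \ref{thm:lie}. Either way, we get at least $n$ composable maps of $G/N$-spectra, with consecutive objects concentrated at nonconjugate subgroups, whose composite is nonzero on $[F,-]$. Here $F=\Sph$ in case (1).

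These maps inflate to ghosts in $\mb T$, because for each $H$, one of any two consecutive objects lies in $\mc A_H$. Inflation between Lie quotients has a left inverse, given by geometric fixed points, so the composite remains nonzero on $[F,-]$. By Lemma \ref{lem:fail}, $D$ is not comonadic.

Now suppose that the condition holds. We will verify the hypotheses of Lemma \ref{lem:phantom}.

\emph{Layers.} In case (1), for each prime $p$ choose $N_0$ with $v_p|G/N_0|=v_p|G|$. Define the \emph{weight} of a finite group $K$ to be $v_p|K|$, and put $\A=\mathbb M=\Sph_{(p)}$. In case (2), choose $N_0$ with $\dim G/N_0$ maximal, and define the weight to be the rank. For each $m$ with $a\leq m\leq b$, put $\A=L_m\Sph$ and $\mathbb M=\fib(L_m\Sph\to L_{m-1}\Sph)$. From now on $N\subseteq N_0$. Then $N_0/N$ is finite, and of order prime to $p$ in case (1). So a subgroup of $G/N$ has the same weight as its image in $G/N_0$.

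Let $\mc F_j$ be the family of subgroups of weight at most $j$. A \emph{layer} is an object
\[Q=E\mc F_{j+}\ot\widetilde E\mc F_{j-1}\ot\mathbb M\in\Sp^{G/N_0},\]
for any of the above choices of $p$ or $m$. Its inflation to $G/N$ is given by the same formula. There is an integer $n$ with the following property. In case (1), for every $p$, the functor $E\mapsto E_{(p)}$ has a filtration with at most $n$ subquotients, each of the form $Q\ot E$. In case (2), the identity functor of $\mb T$ has such a filtration.

\emph{Splitting the layers.} Fix a layer $Q$ of weight $j$, and work in $\Sp^{G/N}$. Consider the maps
\[Q\longrightarrow Q\ot\prod_{(K)}\Lo_K\A\longleftarrow\bigoplus_{(K)}Q\ot\Lo_K\A,\]
where $K$ runs over the conjugacy classes of weight $j$. If $H\leq G/N$ does not have weight $j$, then $\Phi^H$ kills all three terms. If it has weight $j$, then only finitely many factors of the product survive restriction to $H$, by Lemma \ref{lem:glue}(a). By Corollary \ref{cor:drop}, $\mathbb M\ot\Phi^H\Lo_K\A=0$ unless $K$ is conjugate to $H$, in which case it is $\mathbb M$. So both maps are equivalences, and
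\[Q\simeq\bigoplus_{(K)}Q^N_K,\]
where $Q^N_K=Q\ot\Lo_K\A$ is concentrated at $K$. We put $Q^N_K=0$ if $K$ does not have weight $j$.

The object $Q$ is the tensor product of an idempotent coalgebra and an idempotent algebra. So it is the unit of the symmetric monoidal category $Q\ot\Sp^{G/N}$, and $[Q,Q]$ is a commutative ring. The same holds over $G$. Let $\epsilon^N_K\in[Q,Q]$ be the idempotent that projects onto $Q^N_K$. Suppose that $N'\subseteq N$. Then $\epsilon^{N'}_{K'}\epsilon^N_K$ is $\epsilon^{N'}_{K'}$ if the image of $K'$ is conjugate to $K$, and is zero otherwise. This holds because an idempotent is zero if it is zero on all geometric fixed points.

\emph{Stalks.} For a closed subgroup $H\leq G$, invert the idempotents $\epsilon^N_{HN/N}$ to obtain
\[Q_H=\colim_NQ^N_{HN/N}\in\Sp^G.\]
If $E\in\Sp^{G/N}$ and $\Phi^{HN/N}E=0$, then $Q^{N'}_{HN'/N'}\ot E=0$ for all $N'\subseteq N$. Hence $Q_H\ot\mc A_H=0$, and the functor $Q_H\ot-$ on $\mb T$ factors through $\mb T_H$. The fiber of $Q\to Q_H$ is the colimit of the complementary summands, so it lies in $\mc A_H$.

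Let $C\in\mb T$ be compact and let $E\in\mb T$. We claim that the map
\begin{equation}\label{eq:stalk}
[C,Q\ot E]\to\prod_H[C,Q_H\ot E]
\end{equation}
is injective. Let $x$ be a nonzero element of the source, and let $Y_N$ be the set of subgroups $K\leq G/N$ with $\epsilon^N_Kx\neq0$. Since $C$ is compact, $Y_N$ is a finite nonempty union of conjugacy classes. It is thus a nonempty compact Hausdorff $G$-space. Taking images of subgroups gives continuous maps $Y_{N'}\to Y_N$, so there is a point $(K_N)\in\lim_NY_N$. The closed subgroup $H=\lim_NK_N$ satisfies $HN/N=K_N$, and $x$ has nonzero image in
\[[C,Q_H\ot E]=\colim_N\epsilon^N_{K_N}[C,Q\ot E].\]
This proves the claim.

\emph{Conclusion.} If $f$ is a ghost, then $Q_H\ot f\simeq0$ for all $H$. By the injectivity of \eqref{eq:stalk}, $Q\ot f$ is phantom for every layer $Q$. The filtration by layers now shows that a composite of $n$ ghosts is phantom in case (2). In case (1) it is phantom after localizing at each prime, and therefore phantom. This is hypothesis (i).

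For hypothesis (ii), use the functors $[C,Q_H\ot-]$. They factor through $\mb T_H$, and they preserve sums on $\mb T$. Fix $H$, and suppose that they vanish on $E$ for all $C$ and $Q$. Then $Q_H\ot E=0$, so $Q\ot E\in\mc A_H$ for every layer. In case (2), it follows that $E\in\mc A_H$. In case (1), it follows that $E_{(p)}\in\mc A_H$ for all $p$. The $\Sph_{(p)}$ generate $\Sp$ as a localizing subcategory, so again $E\in\mc A_H$.
\end{proof}

By Theorems \ref{thm:epi}, \ref{thm:epichrom} and \ref{thm:lie} and the first paragraph of this proof, both parts of the theorem can be stated in one sentence: $D$ is comonadic for $G$ exactly when its lengths for the Lie quotients of $G$ are bounded.

\begin{exa}
Integrally, the theorem holds for $\prod_pC_p$, and it fails for $\prod_pC_{p^p}$ and for $\Z_p$. At finite height it holds for every profinite group and every compact Lie group, and it fails for an infinite product of circles.
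\end{exa}

For Lie groups, the failure is already visible on a single object.

\begin{cor}
Let $G$ be a compact Lie group of positive dimension. There is a $G$-spectrum $E$, concentrated at the trivial subgroup, for which $E\to\Tot\Cobar(E)$ is not an equivalence.
\end{cor}
\begin{proof}
Choose subgroups $C_{p^n}\leq G$. Put $E_n=\Coind_{C_{p^n}}^GJ(C_{p^n})$, in the notation of the proof of Proposition \ref{prop:segal}, and let $E=\bigoplus_nE_n$. For any $G$-spectrum $V$, let $\mathrm{Fil}^kV\subseteq\pi_0^GV$ be the image of $\pi_0^GI^kV$. By Proposition \ref{prop:segal}, there is a nonzero element $x_n\in\mathrm{Fil}^nE_n$. By Theorem \ref{thm:epi} and \eqref{eq:res}, $E_n$ has a finite filtration with cofree layers, so $\mathrm{Fil}^kE_n=0$ for large $k$.

Suppose that $\lim_kI^kE=0$. Then $\lim^1\pi_0^GI^kE=0$, so $\lim^1\mathrm{Fil}^kE=0$, and $\pi_0^GE$ surjects onto $\lim_k\pi_0^GE/\mathrm{Fil}^kE$. Hence there is an $x\in\pi_0^GE$ with $x-\sum_{n<k}x_n\in\mathrm{Fil}^kE$ for all $k$. Projecting to $E_n$ and taking $k$ large shows that the $n$th component of $x$ is $x_n$, for every $n$. This is impossible in the direct sum $\pi_0^GE=\bigoplus_n\pi_0^GE_n$.
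\end{proof}

\appendix
\section{The proof of Lemma \ref{lem:phantom}}\label{app}

If $DE=0$, then the identity of $E$ is a ghost, hence phantom, and so $E=0$. Thus $D$ is conservative. It remains to show that $D$ preserves the totalization of a $D$-split cosimplicial object $Y^\bullet$.

Call a homological functor $h$ from $\mb T$ to abelian groups \emph{continuous} if it preserves sums. We use the following fact \cite[\S2]{Kra00}: a continuous $h$ is the composite of the restricted Yoneda functor, which sends $E$ to the presheaf $[-,E]$ on compact objects, with an exact functor. In particular $h$ kills phantom maps. Moreover, if a sequence $0\to E\to E'\to E''$ is exact on $[C,-]$ for all compact $C$, then it is exact on $h$.

Let $P$ be the cofiber of $I^n\to\id$, and let $P'=P\Sigma I^n$. The map $I^nE\to E$ is a composite of $n$ ghosts, so it is phantom for every $E$. Applying this to $E$ and to $\Sigma I^nE$, we obtain a natural exact sequence
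\begin{equation}\label{eq:left}
0\to h(E)\to h(PE)\to h(P'E)
\end{equation}
for every continuous $h$.

The functor $P$ has a finite filtration with layers $RDI^j$, and $DI\simeq\Sigma^{-1}\Theta D$. So $P$ and $P'$ are finite extensions of functors that factor through $D$. Any functor that factors through $D$ takes $Y^\bullet$ to a split cosimplicial object, whose tower of partial totalizations is constant as a pro-object. Therefore the towers $P\Tot_kY^\bullet$ and $P'\Tot_kY^\bullet$ are constant as pro-objects. Call their limits $Z$ and $Z'$. By \eqref{eq:left}, the tower $h(\Tot_kY^\bullet)$ is pro-isomorphic to the constant group
\[\ker(h(Z)\to h(Z')).\]

Take $h=[C,-]$ with $C$ compact. The Milnor sequence then shows that
\[0\to h(\Tot Y^\bullet)\to h(Z)\to h(Z')\]
is exact. By the fact quoted above, this sequence is exact for every continuous $h$. Hence $h(\Tot Y^\bullet)\to\{h(\Tot_kY^\bullet)\}_k$ is a pro-isomorphism for every continuous $h$.

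Finally, apply this to $h=h'D$, where $h'$ is a member of the family in hypothesis (ii) or a shift of one. The tower $D\Tot_kY^\bullet\simeq\Tot_kDY^\bullet$ is constant as a pro-object, with value $\Tot DY^\bullet$. So the map $D\Tot Y^\bullet\to\Tot DY^\bullet$ is an isomorphism on each $h'$, and it is therefore an equivalence. \qed

\end{document}
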